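\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}
\title[Centralizer Algebras Generated by Braids]{Classification of the
Quantum Group Modules whose Centralizer Algebras are Generated by Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

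\begin{abstract}
Lehrer and Zhang gave a sufficient condition on an irreducible module $V$
of a quantum group for the braid group to generate the centralizer algebra
of every tensor power of $V$. Here we determine all the modules with this
property, for all simple Lie algebras and generic $q$. In addition to the
modules of Lehrer and Zhang and the odd spin modules there are exactly ten.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{jimbo} M.~Jimbo proved a quantum Schur--Weyl duality: if $V$ is
the natural module of $U_q(\fsl_n)$, then the $R$-matrices acting on
adjacent factors generate the centralizer algebra of $V^{\otimes r}$. These
matrices give a representation of the braid group for any simple Lie
algebra $\fg$ and any finite dimensional irreducible module $V=V_\lambda$,
and one would like to know when they generate
$\End_{U_q(\fg)}(V^{\otimes r})$ for all $r$.

Lehrer and Zhang \cite{lz} proved that they do if $V$ is ``strongly
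multiplicity free''. This covers all irreducible modules in type $A_1$, the
natural modules in types $A_n$, $B_n$, $C_n$, and the seven dimensional
module in type $G_2$ (see also \cite{morrison,mw}). Wenzl \cite{wspin}
added the spin modules in type $B_n$. In the other direction, the Pfaffian
is an obstruction for the natural module in type $D_n$, and a similar extra
generator occurs in type $E_n$ \cite{wen}. As far as we know, no necessary
and sufficient condition has been given.

In this paper we shall give the complete list. Throughout, $q$ is an
indeterminate and fundamental weights are numbered as in \cite{bourbaki}.
We identify $C_2$ with $B_2$ and $D_3$ with $A_3$.

\begin{thm}\label{main}
Let $\lambda\ne0$. The image of the braid group on $r$ strings spans
$\End_{U_q(\fg)}(V_\lambda^{\otimes r})$ for every $r$ if and only if
$(\fg,\lambda)$ is one of the following.
\begin{enumerate}
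\item $(A_1,m\omega_1)$ with $m\ge1$, $(A_n,\omega_1)$, $(A_n,\omega_n)$,
$(B_n,\omega_1)$, $(B_n,\omega_n)$, $(C_n,\omega_1)$, $(G_2,\omega_1)$.
\item $(B_n,2\omega_n)$ with $2\le n\le6$, $(B_2,3\omega_2)$,
$(C_3,\omega_2)$, $(C_4,\omega_3)$, $(F_4,\omega_4)$, $(G_2,\omega_2)$.
\end{enumerate}
\end{thm}

The pairs in (a) are the ones quoted above. The ten modules in (b) have
dimensions $10$, $35$, $126$, $462$, $1716$, $20$, $14$, $48$, $26$ and
$14$.

We first transfer the problem to $q=1$, and in Section~\ref{neg} we exclude
every pair which is not on the list. In Section~\ref{ind} we restrict along
the chain of centralizer algebras and use the scalars by which central
elements act to constrain the last generator. This technique comes from the
theory of seminormal representations \cite{lr,rt,wen}, and our trace
identity is an infinitesimal form of the determinant argument used, for
example, in \cite{mw}. The cases of types $B$ and $C$ are treated in
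Section~\ref{howe}, where Howe duality reduces them to three tensor
factors. The branching rules needed for small $r$ are collected in the last
section.

\section{Preliminaries}

From now on $V=V_\lambda$ is a module for the complex Lie algebra $\fg$.
Our notation is as follows.
\begin{enumerate}
\item $c(\mu)=(\mu,\mu+2\rho)$ is the value of the Casimir element on
$V_\mu$.
\item $\Omega$ is twice the Casimir tensor, so that it acts on
$V_\xi\subseteq V\otimes V$ by $c(\xi)-2c(\lambda)$. We write $\Omega_{ij}$
for its action on factors $i,j$ of $V^{\otimes r}$.
\item $\cE_r=\End_\fg(V^{\otimes r})$, and $\cA_r$ is the subalgebra
generated by the $\Omega_{ij}$ and the transpositions $s_{ij}$.
\item $P_r$ is the set of highest weights of the summands of
$V^{\otimes r}$, and $M^r_\mu=\Hom_\fg(V_\mu,V^{\otimes r})$.
\item $H(\nu,\mu)=\Hom_\fg(V_\mu,V_\nu\otimes V)$. If this is not zero we
say that $\nu$ \emph{precedes} $\mu$.
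\end{enumerate}

The generators of $\cA_r$ are self-adjoint for a positive Hermitian form,
so each $M^r_\mu$ is a semisimple $\cA_r$-module. We have $\cA_r=\cE_r$ if
and only if the modules $M^r_\mu$, $\mu\in P_r$, are irreducible and
pairwise non-isomorphic. We call $(\fg,\lambda)$ \emph{good} if this holds
for all $r$. In particular, $\cA_2=\cE_2$ if and only if the summands
$V_\xi$ of $V\otimes V$ are distinguished by $c(\xi)$ together with their
\emph{sign}, which is $+$ in $\Sym^2V$ and $-$ in $\Lambda^2V$.

The proofs rely on the following results.

\medskip\noindent
FACT 1 (Drinfeld--Kohno \cite{drinfeld}). Over $\C[[h]]$, with $q$ an
exponential of $h$, the $R$-matrix representation of the braid group is
equivalent to the monodromy representation of the connection
$d-\frac{h}{2\pi i}\sum_{i<j}\Omega_{ij}\,d\log(z_i-z_j)$.

\medskip\noindent
FACT 2 (\cite{lz} and \cite[Remark 4.12]{wspin}). For the pairs in
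Theorem~\ref{main}(a) the braid group spans all the centralizer algebras.

\medskip\noindent
FACT 3 (a consequence of the classification in \cite{stembridge}). If
$V\otimes V$ is multiplicity free then $\lambda$ is a multiple of a
fundamental weight. In type $F_4$ it is $\omega_1$ or $\omega_4$, and in
type $G_2$ it is $\omega_1$ or $\omega_2$.

\medskip\noindent
FACT 4 (\cite{prv}). The dimension of $H(\nu,\mu)$ is that of the space of
vectors of weight $\mu-\nu$ in $V$ which are killed by all
$e_i^{\langle\nu,\alpha_i^\vee\rangle+1}$.

\medskip\noindent
FACT 5 (\cite{okada}). For $(B_n,m\omega_n)$, the module $V\otimes V$ is
the multiplicity free sum of the $V_\xi$, where $\xi$ runs over the
partitions with $m$ columns of lengths $n\ge j_1\ge\dots\ge j_m\ge0$. For
$m=1$ the sign of $V_\xi$ is $(-1)^{T(n-j_1)}$, where $T(u)=u(u+1)/2$.
Multiplying highest weight vectors shows that in general it is
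$\prod_k(-1)^{T(n-j_k)}$.

\medskip\noindent
FACT 6 (Howe duality \cite{howe}). There are commuting actions of
\begin{enumerate}
\item $O_{2n+1}$ and $\fso_{2r}$ on $\Lambda(\C^{2n+1}\otimes\C^r)$,
\item $Sp_{2n}$ and $\fso_{2r}$ on $\Sym(\C^{2n}\otimes\C^r)$,
\item $Sp_{2n}$ and $\fsp_{2r}$ on $\Lambda(\C^{2n}\otimes\C^r)$,
\end{enumerate}
such that every equivariant map between finite dimensional submodules for
the group is induced by the enveloping algebra of the second member of the
pair.

\medskip\noindent
FACT 7 (\cite{howe,wy}). Let $S_k=\Sym^k\C^2$, with $S_k=0$ for $k<0$. In
Fact~6(c), $V_\mu$ is paired with the $\fsp_{2r}$-module whose highest
weight $\tilde\mu$ is the transposed complement of $\mu$ in the
$n\times r$ rectangle. For $r=1$ this pairs $V_{\omega_{n-k}}$ with $S_k$.
For $(C_n,\omega_{n-1})$ the symplectic branching rule gives the following.
The module $V\otimes V$ is multiplicity free, and $\nu\in P_2$ exactly when
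$\tilde\nu$ is $(p+1,p+1)$ or $(p+2,p)$ with $p\ge0$. For $\mu\in P_3$,
$\dim H(\nu,\mu)$ is the multiplicity of $S_1$ in
$S_a\otimes S_b\otimes S_c$, where
\begin{gather*}
a=\tilde\mu_1-\max(\tilde\mu_2,\tilde\nu_1),\qquad
c=\min(\tilde\mu_3,\tilde\nu_2),\\
b=\min(\tilde\mu_2,\tilde\nu_1)-\max(\tilde\mu_3,\tilde\nu_2).
\end{gather*}

\begin{lemma}\label{kz}
The braid group spans $\End_{U_q(\fg)}(V^{\otimes r})$ if and only if
$\cA_r=\cE_r$.
\end{lemma}

\begin{proof}
The monodromy in Fact~1 takes its values in $\cA_r[[h]]$. For a standard
generator $\sigma_i$, the constant terms of $\sigma_i$ and
$(\sigma_i^2-1)/h$ are $s_{i,i+1}$ and $\Omega_{i,i+1}$, and these generate
$\cA_r$. So the braid group spans $\cA_r((h))$ over $\C((h))$. The quantum
centralizer algebra has the same dimension as $\cE_r$.
\end{proof}

Thus Theorem~\ref{main} is the classification of the good pairs.

\begin{lemma}\label{levi}
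Let $J$ be a connected subdiagram of the Dynkin diagram, let $\fg_J$ be the
corresponding simple subalgebra, and let $V_J$ be the $\fg_J$-module
generated by the highest weight vector of $V$. The $\cA_r$-modules
$M^r_\mu$ with $r\lambda-\mu\in\Z J$ are the multiplicity spaces of
$V_J^{\otimes r}$, up to adding a constant to the $\Omega_{ij}$. In
particular, if $(\fg,\lambda)$ is good then so is $(\fg_J,\lambda|_J)$.
\end{lemma}

\begin{proof}
The space $V_J^{\otimes r}$ is the sum of the weight spaces with weights in
$r\lambda-\Z J$, and it is killed by every positive root vector outside
$\fg_J$. Hence its highest weight vectors are the same for $\fg$ and for
$\fg_J$. For the same reason, the roots outside $\fg_J$ do not contribute
to the action of $\Omega$ on $V_J\otimes V_J$.
\end{proof}

\section{Pairs which are not good}\label{neg}

In the classical types we use the usual orthonormal coordinates
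$\varepsilon_i$. The duality in part (b) below is the one which Millson and
Toledano Laredo \cite{mtl} used for zero weight spaces. The adjoint cases
of part (c) rest on an observation of Kostant \cite{kostant}.

\begin{prop}\label{bad}
The following pairs are not good.
\begin{enumerate}
\item $(B_2,m\omega_2)$ with $m\ge4$, $(B_3,3\omega_3)$ and
$(B_7,2\omega_7)$.
\item $(A_2,m\omega_1)$ and $(B_2,m\omega_1)$ with $m\ge2$.
\item $(D_n,\omega_1)$ with $n\ge3$, $(C_3,\omega_3)$, $(B_3,\omega_2)$ and
$(F_4,\omega_1)$.
\item $(C_5,\omega_4)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Fact~5, $V\otimes V$ has two summands with the same sign and the
same value of $c$. In the three cases they are $(3,3)$ and $(4,1)$ with
$c=30$; $(3,1,1)$ and $(2,2,2)$ with $c=30$; and $(2,2,0^5)$ and $(1^7)$
with $c=56$.

(b) Consider the polynomials of degree $m$ in each of three vectors
$x_1,x_2,x_3\in\C^N$, where $N=3$ or $5$, and the partitions
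\[
\pi=(2m,m-1,1),\qquad \pi'=(2m-1,m+1,0).
\]
By $(GL_N,GL_3)$ duality, the $GL_N$-highest weight vectors of weight $\pi$
form the weight space $(m,m,m)$ of the irreducible $GL_3$-module $W_\pi$,
and similarly for $\pi'$. Both spaces are nonzero. The $s_{ij}$ act as
permutation matrices in $GL_3$. For $\fg=\fsl_3$, the operator
$\Omega_{ij}$ is a fixed affine function of $E_{ij}E_{ji}$, where the
$E_{ij}\in\mathfrak{gl}_3$ are the polarization operators.

Now $W_{\pi'}\cong W_\pi^*\otimes\det^{2m}$. The automorphism
$g\mapsto(g^t)^{-1}$ fixes permutation matrices, and it sends
$E_{ij}E_{ji}$ to $E_{ji}E_{ij}$, which acts in the same way on this weight
space. So the two spaces are isomorphic $\cA_3$-modules.

For $\fg=\fso_5$, take the form with antidiagonal matrix. Our polynomials
involve only the first three coordinates, and have total degree at most one
in the third. They are therefore killed by all the contractions
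$\Delta_{ij}$, including the Laplacians $\Delta_{ii}$. Hence they are
highest weight vectors in $V^{\otimes3}$, of the distinct weights
$(2m,m-1)$ and $(2m-1,m+1)$. The operator $\Omega_{ij}$ differs from an
affine function of $E_{ij}E_{ji}$ by a multiple of $(x_i,x_j)\Delta_{ij}$,
so the same isomorphism applies.

(c) Suppose that $U$ and $U'$ are $r$-dimensional subspaces of $V$ which are
stable under the Borel subalgebra and have different sums of weights, and
that $\Lambda^2U$ and $\Lambda^2U'$ lie in the same irreducible summand of
$\Lambda^2V$. Then $\Lambda^rU$ and $\Lambda^rU'$ are highest weight lines
of different weights, and they are isomorphic $\cA_r$-modules. It suffices
to find such subspaces.

For $D_n$ the module $\Lambda^2V$ is irreducible, and we take the two
Borel-stable maximal isotropic subspaces.

For $(C_3,\omega_3)$ the kernel of the invariant form $\Lambda^2V\to\C$ is
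irreducible. We take the isotropic subspaces with weights $(1,1,1)$,
$(1,1,-1)$, $(1,0,0)$ and one of $(1,-1,1)$, $(0,1,0)$.

In the two adjoint cases the kernel of the bracket $\Lambda^2\fg\to\fg$ is
irreducible, and we take abelian ideals of the Borel subalgebra. For $B_3$
their roots are $\varepsilon_1+\varepsilon_2$,
$\varepsilon_1+\varepsilon_3$ and one of $\varepsilon_1$,
$\varepsilon_2+\varepsilon_3$. For $F_4$ they are
$\varepsilon_1+\varepsilon_2$, $\varepsilon_1+\varepsilon_3$,
$\varepsilon_1+\varepsilon_4$, $\varepsilon_1$ and one of
$\varepsilon_1-\varepsilon_4$,
$\frac12(\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4)$.

(d) Take $r=3$ and $\tilde\mu=(5,1,1)$ or $(3,3,3)$, that is,
$\mu=(2,2,2,2,0)$ or $(3,3,0,0,0)$. By Fact~7, in both cases the only
$\nu\in P_2$ which precedes $\mu$ has $\tilde\nu=(3,1)$, and
$\dim H(\nu,\mu)=1$. So both modules $M^3_\mu$ are one dimensional, and the
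generators act on them by the same scalars.
\end{proof}

\begin{prop}\label{necessary}
Every good pair with $\lambda\ne0$ is listed in Theorem~\ref{main}.
\end{prop}

\begin{proof}
Since $\cA_2$ is commutative, Fact~3 gives $\lambda=m\omega_i$. We apply
Lemma~\ref{levi} and Proposition~\ref{bad}. If the node $i$ lies on a
single bond then $m=1$, by (b). It cannot lie on two single bonds, since
$(A_3,\omega_2)=(D_3,\omega_1)$ is not good. This settles type $A$. It also
excludes types $D$ and $E$, because there each end node is the first node
of a subdiagram $D_k$.

In type $B_n$, $n\ge3$, there remain $\omega_1$, $\omega_{n-1}$ and
$m\omega_n$. The weight $\omega_{n-1}$ is excluded by $(B_3,\omega_2)$, and
(a) leaves only the listed values of $m$ and $n$. Type $B_2$ is covered by
(a) and (b).

In type $C_n$, $n\ge3$, the weights $m\omega_n$ are excluded by
$(C_3,\omega_3)$ and $(B_2,m\omega_1)$, and $\omega_{n-1}$ is excluded for
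$n\ge5$ by (d). Types $F_4$ and $G_2$ are covered by Fact~3 and (c).
\end{proof}

\section{Induction along the chain of centralizer algebras}\label{ind}

In this section $r\ge3$, and we assume that $\cA_k=\cE_k$ for all $k<r$.
Then
\[
M^r_\mu=\bigoplus_{\nu\in P_{r-1}}M^{r-1}_\nu\otimes H(\nu,\mu),
\]
and every $\cA_r$-submodule has the form
$N=\bigoplus_\nu M^{r-1}_\nu\otimes N_\nu$ with
$N_\nu\subseteq H(\nu,\mu)$. The \emph{support} of $N$ is the set of $\nu$
with $N_\nu\ne0$. Isomorphic modules have the same support. They also have
the same value of $c(\mu)$, because the central element
$\sum_{i<j}\Omega_{ij}$ acts on $M^r_\mu$ by $c(\mu)-rc(\lambda)$.

A family of subspaces $N_\nu$ defines a submodule if and only if, for each
$\kappa\in P_{r-2}$, the space
\begin{equation}\label{twostep}
N(\kappa)=\bigoplus_\nu H(\kappa,\nu)\otimes N_\nu
\ \subseteq\ \Hom_\fg(V_\mu,V_\kappa\otimes V\otimes V)
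\end{equation}
is stable under $\cE_2$ acting on the last two factors.

\begin{lemma}\label{trace}
Let $N$ be a nonzero submodule of $M^r_\mu$.
\begin{enumerate}
\item The mean of $c(\mu)-c(\nu)$, where $\nu$ is counted
$\dim M^{r-1}_\nu\cdot\dim N_\nu$ times, is $2c(\mu)/r-c(\lambda)$.
\item If $\kappa\in P_{r-2}$ precedes exactly one $\nu$ in the support of
$N$, then
\[
c(\mu)+c(\kappa)-2c(\nu)=c(\xi)-2c(\lambda)
\]
for some $\xi\in P_2$ such that $\mu-\kappa$ is a weight of $V_\xi$.
\item If $r=3$ and all $\nu$ in the support of $N$ have the same sign, then
they have the same value of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X_k=\sum_{i<k}\Omega_{ik}$. Then $X_r$ acts on the summand indexed by
$\nu$ as $c(\mu)-c(\nu)-c(\lambda)$.

(a) The $\Omega_{ij}$ are conjugate, so they have the same trace on $N$.
Hence the trace of $X_r$ is $2/r$ times that of the central element.

(b) Both $X_{r-1}$ and $X_r$ are scalars on $N(\kappa)$, and
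$X_r=sX_{r-1}s+\Omega_{r-1,r}$, where $s=s_{r-1,r}$. So $\Omega_{r-1,r}$
acts there by $c(\mu)+c(\kappa)-2c(\nu)$. Its eigenvalues come from those
$\xi$ for which $V_\mu$ occurs in $V_\kappa\otimes V_\xi$.

(c) The symmetric group acts on $N$ by scalars, so the three $\Omega_{ij}$
agree on $N$. Their sum is a scalar.
\end{proof}

Part (a) of the next lemma is the usual argument with the basic
construction of Jones, as in \cite{wen}.

\begin{lemma}\label{old}\mbox{}
\begin{enumerate}
\item If $V$ is self-dual and $\mu\in P_{r-2}$, then $M^r_\mu$ is
irreducible.
\item Suppose that $\lambda\in P_2$, $r\ge4$ and $\mu\in P_{r-1}$. Then
$M^r_\mu\cong M^r_{\mu'}$ implies $\mu=\mu'$. If $M^r_\mu$ is reducible, it
has a nonzero submodule whose support is disjoint from $P_{r-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\kappa=\mu$ in (\ref{twostep}). The projection of $V\otimes V$
onto its trivial summand has rank one on
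$\Hom_\fg(V_\mu,V_\mu\otimes V\otimes V)$. Its image is spanned by the
vector which corresponds to the identity of $V_\mu\otimes V$, and the
component of this vector in each $H(\mu,\nu)\otimes H(\nu,\mu)$ is a
nondegenerate tensor. For any submodule $N$, the vector lies in $N(\mu)$ or
in $N^\perp(\mu)$. So $N$ or $N^\perp$ is all of $M^r_\mu$.

(b) We have $P_1\subseteq P_2\subseteq\cdots$, so the conditions
(\ref{twostep}) for $r$ include those for $r-1$. If $N$ is a submodule, it
follows that $\bigoplus_{\nu\in P_{r-2}}M^{r-2}_\nu\otimes N_\nu$ is a
submodule of the irreducible module $M^{r-1}_\mu$. Hence the support of $N$
or of $N^\perp$ is disjoint from $P_{r-2}$. In the same way, an isomorphism
$M^r_\mu\to M^r_{\mu'}$ is given by isomorphisms
$H(\nu,\mu)\to H(\nu,\mu')$, and these induce an isomorphism
$M^{r-1}_\mu\to M^{r-1}_{\mu'}$.
\end{proof}

\subsection{The $26$-dimensional module of type $F_4$}

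We use the subsystem $A_1\times C_3$, where $A_1$ belongs to the highest
root, and write weights as $(\ell;m)$ with $m\in\Z^3$. The dominant weights
are those for which $m$ is a partition and $\ell-|m|$ is even and
nonnegative. We call $\ell$ the level. The nonzero weights of $V$ are
$(\pm1;\pm\varepsilon_i)$ and $(0;\pm\varepsilon_i\pm\varepsilon_j)$,
$i\ne j$. By Fact~4, a dominant weight $\nu\ne\mu$ precedes $\mu$ exactly
when $\mu-\nu$ is one of these. It follows that, for $r\ge2$, $P_r$
consists of all dominant weights of level at most $r$. If the short roots
have length one then $c(\lambda)=12$ and
\[
2c(\ell;m)=\ell^2+16\ell+Q(m),\qquad
Q(m)=\textstyle\sum_i m_i^2+6m_1+4m_2+2m_3 .
\]

\begin{prop}\label{f4}
The pair $(F_4,\omega_4)$ is good.
\end{prop}

\begin{proof}
The five summands of $V\otimes V$ have $c=0,12,18,24,26$, so $\cA_2=\cE_2$.
We use induction on $r$. By Lemma~\ref{levi} and Fact~2 for
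$(C_3,\omega_1)$, the modules $M^r_\mu$ with $\mu$ of level $r$ are
irreducible and pairwise non-isomorphic.

For $r=3$ the other modules are given in \ref{tabf4}. No proper nonempty
part of a list there has the same mean as the whole list, so they are
irreducible by Lemma~\ref{trace}(a). Their supports are distinct and
contain $\lambda$, which does not precede any weight of level $3$.

Let $r\ge4$ and $\mu=(\ell;m)$ with $\ell<r$. By Lemma~\ref{old}(b) we need
only exclude a nonzero submodule supported in level $r-1$. This requires
$\ell\ge r-2$.

If $\ell=r-2$ then $c(\mu)-c(\nu)\le m_1-\ell-6\le-6$ on the support,
whereas $2c(\mu)/r-12>-6$. This contradicts Lemma~\ref{trace}(a).

If $\ell=r-1$ then $c(\mu)-c(\nu)\le t+4$ on the support, where
$t=m_1+m_2$. This contradicts Lemma~\ref{trace}(a) provided that
\[
\ell(\ell-t)+Q(m)-t>16 .
\]
Since $Q(m)-t\ge t^2/2+4t$ and $\ell\ge\max(t,3)$, the inequality fails
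only for $\mu=(3;1,0,0)$, $(3;1,1,1)$ and $(4;0,0,0)$. In these cases the
mean of $c(\nu)$ would be $28$, $30$ and $36$ respectively. But
$c(\nu)\ge32$ in level $3$ and $c(\nu)\ge40$ in level $4$.
\end{proof}

\subsection{The adjoint module of type $G_2$}

Write $(a,b)=a\omega_1+b\omega_2$ and call $L=2a+3b$ the level. With
$(\omega_1,\omega_1)=2$ we have $c(\lambda)=24$ and
\[
2c(a,b)=L^2+10L+3b^2+6b .
\]
The positive roots are $(0,1)$ and $(3,-1)$ of level $3$, $(1,0)$ of level
$2$, $(-1,1)$ and $(2,-1)$ of level $1$, and $(-3,2)$ of level $0$.

By Fact~4, if two dominant weights differ by a root then
$\dim H(\nu,\mu)=1$, except that $H(\nu,\mu)=0$ when their first
coordinates are $0$ and $1$ in some order. Also $\dim H(\mu,\mu)$ is the
number of nonzero coordinates of $\mu$. Thus
\[
P_2=\{(0,0),(0,1),(2,0),(3,0),(0,2)\},\qquad c=0,24,28,48,60,
\]
and induction shows that, for $r\ge3$, $P_r$ consists of all dominant
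weights of level at most $3r$ other than $(1,r-1)$.

\begin{prop}\label{g2}
The pair $(G_2,\omega_2)$ is good.
\end{prop}

\begin{proof}
Clearly $\cA_2=\cE_2$. The lists for $r=3$ in \ref{tabg2} are distinct, and
no proper nonempty part of a list has the same mean as the whole. So
$\cA_3=\cE_3$.

Let $r\ge4$. Each $\mu\in P_r\setminus P_{r-1}$ is preceded by a weight in
$P_{r-1}$ of level $L-3$, and by none of lower level. So the module
$M^r_\mu$ determines $L$ and $c(\mu)$, and these determine $\mu$. Together
with Lemma~\ref{old}(b), this shows that the modules are pairwise
non-isomorphic. By Lemma~\ref{old}(a) it remains to prove irreducibility
for $\mu=(a,b)\notin P_{r-2}$.

\emph{Six small cases.} Suppose that $r=4$, that $\mu$ is one of the weights
in \ref{tabg24}, and that $M^4_\mu$ is reducible. Then there is a nonzero
proper submodule supported in $P_3\setminus P_2$. For the first four
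weights this is Lemma~\ref{old}(b), and for the last two the whole module
is supported there. By Lemma~\ref{trace}(a), the corresponding entries in
the row of $\mu$ add up to zero. This can only happen for $\mu=(1,2)$, and
then the submodule or its complement has support $\{(2,1),(4,0)\}$. The
weight $\kappa=(0,2)$ precedes $(2,1)$ but not $(4,0)$, and
$84+60-2\cdot64=16$ is not of the form $c(\xi)-48$. This contradicts
Lemma~\ref{trace}(b). From now on we exclude these six cases.

\emph{Steps of level at least two.} Call $\nu\in P_{r-1}$ \emph{special} if
it precedes $\mu$ and is one of
\[
\nu_1=(a,b-1),\qquad \nu_2=(a-3,b+1),\qquad \nu_3=(a-1,b).
\]
If $b\ge1$ then $\nu_1$ is special. If $b=0$ then $a\ge5$ and $\nu_2$ is
special. When $\mu\in P_{r-1}$, the weight just named lies in $P_{r-2}$.

We claim that the support of a submodule $N$ contains all the special
weights or none. It is enough to consider the following pairs, when both
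members are special.
\[
\begin{array}{c|c|c}
\nu,\nu'&\kappa&|c(\nu)-c(\nu')|\\ \hline
\nu_1,\nu_2&(a-3,b)&6b+6\\
\nu_1,\nu_3&(a-1,b-1)&2a+6b+4\\
\nu_2,\nu_3\ \ (b=0)&(a-4,1)&2a-2
\end{array}
\]
In each line $\kappa\in P_{r-2}$, and the two-step paths from $\kappa$ to
$\mu$ pass exactly through $\nu$ and $\nu'$. Moreover $\mu-\kappa$ has level
at least $5$, so it is a weight of $V_\xi$ only for $\xi=(3,0)$ or $(0,2)$.
Suppose that only one of $\nu,\nu'$ lies in the support of $N$. Then only
the other lies in the support of $N^\perp$, and Lemma~\ref{trace}(b) gives
$|c(\nu)-c(\nu')|\le6$. The last column exceeds $6$, and the claim follows.

\emph{The trace.} Suppose that $M^r_\mu$ is reducible. By the claim, there
is a nonzero submodule whose support contains no special weight. If
$\mu\in P_{r-1}$, Lemma~\ref{old}(b) lets us assume in addition that the
support is disjoint from $P_{r-2}$. On the support, $\mu-\nu$ has level at
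most one, so $c(\mu)-c(\nu)\le2a+6b+6$. Lemma~\ref{trace}(a) is
contradicted if
\[
2c(\mu)-r(2a+6b+30)=L(L+10-r)-30r+3b(b+2-r)>0 .
\]
The last summand is at least $-\frac34(r-2)^2$. The rest is at least
$6r^2-15r-21$ if $L\ge3r-3$. It equals $6r^2-20r-24$ if $L=3r-4$, in which
case $r\ge5$. So the inequality holds whenever $L\ge3r-4$.

There are two other possibilities, and both have $r\ge5$ and
$\mu\in P_{r-1}$. If $L=3r-5$, then $b\le r-3$ and the support lies in
levels at least $L$. Hence $c(\mu)-c(\nu)\le6b$, while
\[
2c(\mu)-r(6b+24)\ge6r^2-18r-16>0 .
\]
If $\mu=(1,r-3)$, then each weight in the support is $\mu$ or has larger
level. Hence $c(\mu)-c(\nu)\le0$, while $2c(\mu)-24r=12b^2+24b-48>0$. Both
contradict Lemma~\ref{trace}(a).
\end{proof}

\section{Reduction to three factors}\label{howe}

An element of $\cE_r$ will be called \emph{$k$-local} if it acts on at most
$k$ of the tensor factors. If $\cA_k=\cE_k$ then $\cA_r$ contains all
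$k$-local elements.

\subsection{Multiples of the spin weight}

\begin{prop}\label{spin}
The pairs $(B_n,2\omega_n)$, $2\le n\le6$, and $(B_2,3\omega_2)$ are good.
\end{prop}

\begin{proof}
\emph{Two factors.} We use Fact~5. For $(B_2,3\omega_2)$ the values of $c$
on $P_2$ are $0$, $4$, $6$, $10$, $12$, $16$, $18$, $20$, $24$, $30$.

For $(B_n,2\omega_n)$, let $\xi$ have columns $n-u$ and $n-v$, with
$0\le u\le v\le n$. Then $c(\xi)$ is a constant minus $2(T(u)+T(v+1))$, and
the sign is $(-1)^{T(u)+T(v)}$. Together these determine $T(u)+T(v+1)$ and
the parity of $v$. Now $T(v+1)\le T(u)+T(v+1)\le(v+1)^2$, and
$(v+1)^2<T(v+3)$ for $v\le4$. So for $n\le6$ they determine $v$, and then
$u$. Thus $\cA_2=\cE_2$ in all cases.

\emph{The dual action.} We realize $V$ as $\Lambda^{n+1}\C^{2n+1}$ or as
$\Sym^3\C^4$, and use Fact~6(a) or (b). Then $V^{\otimes r}$ is the
$\fso_{2r}$-weight space of weight
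$\varpi=w(\varepsilon_1+\dots+\varepsilon_r)$, where $w=\frac12$ or $5$.
The algebra $\cE_r$ is spanned by products of root vectors $e_\beta$ of
total weight zero, and $e_{-\beta}$ is proportional to the adjoint of
$e_\beta$. Call the roots $\varepsilon_i+\varepsilon_j$,
$\varepsilon_i-\varepsilon_j$ and $-\varepsilon_i-\varepsilon_j$
\emph{raising}, \emph{neutral} and \emph{lowering}.

If $\eta$ is not raising then $e_\eta$ maps $V^{\otimes r}$ onto the weight
space $\varpi+\eta$. For neutral $\eta$ this is $\fsl_2$ theory. For
lowering $\eta$ in the exterior algebra, $e_\eta$ is bijective, since
$\langle\varpi,\eta^\vee\rangle=-1$. In the symmetric algebra, its adjoint
is multiplication by a nonzero polynomial. Consequently, if
$\eta=\beta+\gamma$ is a root which is not raising, there is a polynomial
$g$ such that on $V^{\otimes r}$
\begin{equation}\label{reduce}
e_\gamma e_\beta=e_\eta y,\qquad
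y=g(e_{-\eta}e_\eta)\,e_{-\eta}e_\gamma e_\beta .
\end{equation}
The element $y$ is $3$-local.

Consider a product of root vectors of total weight zero. Choose a lowering
factor $e_\beta$ if there is one. Otherwise all the factors are neutral,
and we choose any of them. Some other factor $e_\gamma$ has
$(\beta,\gamma)<0$, and then $\beta+\gamma$ is zero or a root which is not
raising. Modulo shorter products, we can move $e_\gamma e_\beta$ to the
right end. By (\ref{reduce}) and induction on the length, $\cE_r$ is
generated by $3$-local elements. So we may take $r=3$.

\emph{If $\beta$ is lowering then $y\in\cA_3$.} This is a calculation in
the copy of $\fsl_3$ determined by $\beta$ and $\gamma$; compare
\cite{mtl}. Use matrix units with $e_\beta=e_{12}$, and put
\begin{gather*}
h=e_{11}-e_{22},\qquad k_{ij}=e_{ij}e_{ji}+e_{ji}e_{ij},\\
t=e_{12}e_{23}e_{31},\qquad t'=e_{21}e_{32}e_{13}.
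\end{gather*}
The $k_{ij}$ are $2$-local, and it suffices to show that $t$ and $t'$ act
as elements of $\cA_3$. In $U(\fsl_3)$ we have
\begin{align*}
[k_{12},k_{23}]&=4(t'-t)+z_2,\\
[k_{12},t'-t]&=2h(t+t')-k_{12}(k_{13}-k_{23})+z_3,
\end{align*}
where $z_d$ has weight zero and degree at most $d$. The first equation
gives $t'-t\in\cA_3$.

Next, $z_3$ is the sum of $at+a't'$ and a polynomial in the $k_{ij}$ and
the Cartan subalgebra. The automorphism $e_{ij}\mapsto-e_{ji}$ sends $t$ to
$-t'$ and fixes all the other terms of the second equation. Therefore it
fixes $z_3$, and so $a'=-a$. It follows that $h(t+t')\in\cA_3$. Finally,
$h$ acts by $-2w\ne0$.

\emph{Three factors.} We claim that every element of $U(\fso_6)$ whose
weight is a lowering root $\eta$ acts on $V^{\otimes3}$ as an element of
$e_\eta\cA_3$. We use induction on the length of a product of root vectors.
Such a product has a lowering factor $e_\beta$. If another factor
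$e_\gamma$ has $(\beta,\gamma)<0$, we shorten the product as above, now
with $y\in\cA_3$. Otherwise $(\beta,\eta)\ge2$, so $\beta=\eta$ and all the
other roots are orthogonal to $\eta$. For
$\eta=-\varepsilon_i-\varepsilon_j$ they are
$\pm(\varepsilon_i-\varepsilon_j)$, and their product is $2$-local. This
proves the claim.

Let $K=\sum_\eta e_\eta^*e_\eta\in\cA_3$, the sum being over the lowering
roots, and let $p\in\cA_3$ be the orthogonal projection onto the kernel of
$K$. By the claim $K\cE_3\subseteq\cA_3$, and hence
$(1-p)\cE_3\subseteq\cA_3$. In the exterior algebra $p=0$. In the symmetric
algebra $p$ projects onto the traceless tensors. These form the isotypic
components whose highest weights lie in $3\lambda-\Z\alpha$, where $\alpha$
is the short simple root. By Lemma~\ref{levi} and Fact~2 for
$(A_1,3\omega_1)$ we have $p\cE_3=p\cA_3$. So $\cE_3=\cA_3$.
\end{proof}

\subsection{The weight $\omega_{n-1}$ in type $C_n$}

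Let $\Lambda=\Lambda(\C^{2n}\otimes\C^r)$, as in Fact~6(c). Write
$\fsp_{2r}=\fm\oplus\fp$, where $\fm=\fsl_2^{\oplus r}$ and
$\fp=\bigoplus_{i<j}\fp_{ij}$. Here $\fp_{ij}$ is the tensor product of the
natural modules of the $i$th and $j$th copies of $\fsl_2$. For
$s=(s_1,\dots,s_r)$ put $S_s=S_{s_1}\boxtimes\dots\boxtimes S_{s_r}$ and
\[
V[s]=\Hom_\fm(S_s,\Lambda)\cong
V_{\omega_{n-s_1}}\otimes\dots\otimes V_{\omega_{n-s_r}} .
\]
In particular $V^{\otimes r}=V[1,\dots,1]$.

An $\fm$-map $S_{s'}\to\fp^{\otimes d}\otimes S_s$ induces a map
$V[s]\to V[s']$, which we say has \emph{degree} $d$. Degrees add under
composition, and permuting the factors of $\fp^{\otimes d}$ changes such a
map by terms of lower degree. By Fact~6 and the Poincar\'e--Birkhoff--Witt
theorem, these maps span $\Hom_\fg(V[s],V[s'])$.

\begin{lemma}\label{onto}
The map $b\colon V[1,1]\to V[0,2]$ of degree one is surjective.
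\end{lemma}

\begin{proof}
We show that its adjoint is injective. Let $u\in\Lambda$ be an
$\fm$-highest weight vector of type $(0,2)$ and norm one. Put
$x=e_{\varepsilon_1+\varepsilon_2}u$ and
$x'=e_{\varepsilon_1-\varepsilon_2}u$. Since $u$ is fixed by the first
$SL_2$,
\[
\|x'\|^2=\|e_{-\varepsilon_1+\varepsilon_2}u\|^2+2=\|x\|^2+2 .
\]
Now $\fp\otimes S_{(0,2)}=S_{(1,3)}\oplus S_{(1,1)}$. On the first summand
the map to $\Lambda$ multiplies norms by $\|x\|$, when the short root
vectors have norm one. So the component of $x'$ of type $(1,3)$ has norm at
most $\|x\|$, and its component of type $(1,1)$ is not zero.
\end{proof}

\begin{prop}\label{threelocal}
For $(C_n,\omega_{n-1})$ and all $r$, the algebra $\cE_r$ is generated by
its $3$-local elements.
\end{prop}

\begin{proof}
Let $\cB$ be the algebra which they generate. Assume that $\cB$ contains
all elements of degree less than $d$, and let $\phi$ be a linear form on
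$\cE_r$ which vanishes on $\cB$. We must show that $\phi$ vanishes in
degree $d$.

A product of $d$ of the spaces $\fp_{ij}$ is described by a graph $\Gamma$
with $d$ edges, possibly parallel, from which we discard the isolated
vertices. The corresponding elements of $\cE_r$ come from
$\bigotimes_vI_v$. Here $I_v$ is the space of $SL_2$-invariant tensors with
one index in $\C^2$ for each edge at the vertex $v$, an \emph{input} index
for $S_s$, and an \emph{output} index for $S_{s'}$. We may assume that all
valencies are even and, by the inductive hypothesis, that $\Gamma$ is
connected with at least four vertices.

By self-duality we regard $\phi$ as a tensor $\Phi\in\bigotimes_vI_v$.
Suppose that $\Phi\ne0$. We shall use two elementary remarks.
\begin{itemize}
\item[(i)] An element of $I_v$ which is symmetric in more than half of its
indices is zero. This applies if it is symmetric in the input and all the
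edges.
\item[(ii)] A tensor which is fixed by a cyclic permutation of three
indices is symmetric in them, since $\Lambda^3\C^2=0$.
\end{itemize}
Let $\tau_{v,e}$ interchange the input index at $v$ with the index of the
edge $e$ at $v$.

\emph{Step 1: $\Phi$ is symmetric in parallel edges at each of their ends.}
A tensor which is antisymmetric in two parallel edges at one end and
symmetric at the other gives an element of lower degree. If it is
antisymmetric at both ends, it gives the product of a $2$-local element and
an element of degree $d-2$.

\emph{Step 2: if $e$ joins $i$ to $j$, and $e'$ joins $j$ to $k\ne i$,
then}
\begin{equation}\label{path}
\tau_{i,e}\Phi=\tau_{k,e'}\Phi .
\end{equation}
Let $\Pi$ act on the three indices at $j$ given by the input, $e$ and $e'$,
as the projection of $(\C^2)^{\otimes3}$ onto its isotypic part of type
$S_1$. Take a tensor in the image of $\Pi(1-\tau_{i,e})(1+\tau_{k,e'})$,
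and let the factors $e$ and $e'$ act first. The resulting operator is a sum
of products $zy$, where $z$ has degree $d-2$ and
$y\colon V^{\otimes r}\to V[s]$ acts only on the factors $i,j,k$. Here
$s_i=0$, $s_k=2$, and all other entries of $s$ are $1$.

By Lemma~\ref{onto}, $y=by'$ with $y'$ a $3$-local element of $\cE_r$.
Since $zb$ has degree $d-1$, the product $zy$ lies in $\cB$. The same holds
with $i$ and $k$ interchanged, and so
$\Pi(1-\tau_{i,e}\tau_{k,e'})\Phi=0$.

Now choose one edge from $j$ to each of its neighbours, including $e$ and
$e'$. The involutions $\tau$ at their far ends commute with each other and
with all operators on $I_j$. Consider the component of $\Phi$ in a joint
eigenspace where the eigenvalues are not all equal. By what we have just
shown and by Step~1, it is symmetric in the input and all the edges at $j$.
It vanishes by (i), and this proves (\ref{path}).

\emph{Step 3: $\Gamma$ is a simple $4$-cycle.} Suppose that $e$ and $e'$
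both join $i$ to $j$, and that $j$ has another neighbour. Then
$\tau_{i,e}\Phi=\tau_{i,e'}\Phi$ by (\ref{path}). By (ii), $\Phi$ is
symmetric in $e$, $e'$ and the input at $i$. In particular, by (i), every
vertex has at least two neighbours.

Next let $e$ and $e'$ join $i$ to distinct vertices $j$ and $j'$. Call $j$
and $j'$ \emph{twins} if each has exactly two neighbours and these
neighbours are the same. If they are not twins, they have neighbours $k$
and $k'$ respectively such that $i,k,k'$ are distinct. By (\ref{path}), we
can replace $\tau_{i,e}$ and $\tau_{i,e'}$ on $\Phi$ by operators at $k$
and $k'$. Hence
\[
\tau_{i,e}\tau_{i,e'}\Phi=\tau_{i,e'}\tau_{i,e}\Phi ,
\]
and again $\Phi$ is symmetric in $e$, $e'$ and the input at $i$. Being
equal or twins is an equivalence relation. So (i) implies that all the
neighbours of any vertex are twins, and the underlying simple graph is a
$4$-cycle.

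Let the two sides at a vertex have multiplicities $a\ge a'$. If $a'\ge2$,
then $\Phi$ is symmetric in the input and all the edges there. If $a'=1<a$,
then $a\ge3$ and $\Phi$ is symmetric in $a+1$ of the $a+3$ indices. Both
contradict (i).

\emph{Step 4: the cycle $1234$.} Each $I_v$ is now the two dimensional
irreducible module for the permutations of the input and the two edges. It
has a basis $p_v,q_v$, where $p_v$ is antisymmetric and $q_v$ is symmetric
in the two edges. By (\ref{path}), $\Phi$ is a multiple of the product of
the invariant pairings in $I_1\otimes I_3$ and $I_2\otimes I_4$. Thus
$\phi$ is nonzero on $p_1q_2p_3q_4$. On any $4$-cycle, it vanishes on every
basis tensor which has a $p$ and a $q$ at opposite corners.

Consider the commutator of the $2$-local element given by the invariant in
$\fp_{12}\otimes\fp_{12}$ with the $3$-local element $q_2p_3q_4$ on the
triangle $234$. It lies in $\cB$. We have $[\fp_{12},\fp_{2k}]=\fp_{1k}$
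for $k=3,4$, and $[\fp_{12},\fp_{34}]=0$. So its part of degree four has
two terms with nonzero coefficients, obtained by inserting the vertex $1$,
with the tensor $p_1$, into the edge $24$ or into the edge $23$. The first
is $p_1q_2p_3q_4$ on the cycle $1234$. The second lies on the cycle $2134$
and has $q_2$ opposite to $p_3$, so $\phi$ vanishes on it. Hence $\phi$
vanishes on the first term too. This is a contradiction.
\end{proof}

\begin{prop}\label{symplectic}
The pairs $(C_3,\omega_2)$ and $(C_4,\omega_3)$ are good.
\end{prop}

\begin{proof}
By Lemma~\ref{levi} and Proposition~\ref{threelocal}, it suffices to prove
$\cA_r=\cE_r$ for $(C_4,\omega_3)$ and $r\le3$. We use \ref{tabc4}. The
values of $c$ on $P_2$ are distinct, and so are the fifteen lists. It
remains to prove that each $M^3_\mu$ is irreducible.

For $\mu=(1,1,1,0)$ this is Lemma~\ref{old}(a). For $\mu=(3,1,1,0)$ it is
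the same lemma applied to $(C_3,\omega_2)$, by Lemma~\ref{levi}. Among the
other lists, only two have a proper nonempty part with the same mean as the
whole. Each of them splits in just one way:
\begin{align*}
\mu=(3,2,1,1)&:\quad \{48,32\}\cup\{44,36\},\\
\mu=(2,1,0,0)&:\quad \{44,16\}\cup\{36,32,32,20\}.
\end{align*}
In both cases the first part consists of two summands of the same sign, so
it is excluded by Lemma~\ref{trace}(c). The result now follows from
Lemma~\ref{trace}(a).
\end{proof}

Theorem~\ref{main} follows from Fact~2, Lemma~\ref{kz} and Propositions
\ref{necessary}, \ref{f4}, \ref{g2}, \ref{spin} and \ref{symplectic}.

\section{Branching rules}

The tables are computed from Facts 4 and 7. In the first three, the list
for $\mu\in P_3$ contains the number $c(\nu)$, repeated $\dim H(\nu,\mu)$
times, for each $\nu\in P_2$. As a check, the mean of each list is
$c(\mu)/3+c(\lambda)$.

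\subsection{Three factors for $(F_4,\omega_4)$, levels at most two}
\label{tabf4}
\[
\begin{array}{|l|l|}\hline
\mu&c(\nu)\\ \hline
(0;0,0,0)&12\\
(1;1,0,0)&0,12,18,24,26\\
(2;0,0,0)&12,24\\
(2;1,1,0)&12,18,24,26\\
(2;2,0,0)&12,24,26\\ \hline
\end{array}
\]

\subsection{Three factors for $(C_4,\omega_3)$}\label{tabc4}

Here $c(\lambda)=21$. The summands of $\Sym^2V$ are $(2,2,2,0)$,
$(2,1,1,0)$ and $(2,0,0,0)$, with $c=48,32,20$. Those of $\Lambda^2V$ are
$(2,2,1,1)$, $(2,2,0,0)$, $(1,1,0,0)$ and $0$, with $c=44,36,16,0$.
\[
\begin{array}{|l|l||l|l|}\hline
\mu&c(\nu)&\mu&c(\nu)\\ \hline
(3,3,3,0)&48&(3,2,0,0)&44,36,32\\
(3,2,2,2)&44&(3,2,1,1)&48,44,36,32\\
(3,0,0,0)&32&(3,1,1,0)&48,44,36,32,20\\
(3,3,2,1)&48,44&(2,1,1,1)&48,44,36,32,20,16\\
(2,2,2,1)&44,32&(2,2,1,0)&48,44,36,32,32,16\\
(1,0,0,0)&32,16&(2,1,0,0)&44,36,32,32,20,16\\
(3,3,1,0)&48,44,36&(1,1,1,0)&48,44,36,32,20,16,0\\
(3,2,2,0)&48,44,32&&\\ \hline
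\end{array}
\]

\subsection{Three factors for $(G_2,\omega_2)$}\label{tabg2}
\[
\begin{array}{|l|l||l|l|}\hline
\mu&c(\nu)&\mu&c(\nu)\\ \hline
(0,0)&24&(2,0)&24,28,48\\
(1,0)&28&(0,2)&24,48,60\\
(4,0)&48&(2,1)&28,48,60\\
(0,3)&60&(3,0)&24,28,48,60\\
(1,1)&28,48&(0,1)&0,24,28,48,60\\
(3,1)&48,60&&\\ \hline
\end{array}
\]

\subsection{Four factors for $(G_2,\omega_2)$}\label{tabg24}

The columns are the weights $\nu\in P_3\setminus P_2$ which precede one of
the six weights $\mu$. The entry is
$\dim M^3_\nu\cdot(c(\nu)-c(\mu)/2-24)$, repeated $\dim H(\nu,\mu)$ times.
\[
\begin{array}{|l|c|c|c|c|c|}\hline
\mu\ \backslash\ \nu&(1,0)&(1,1)&(2,1)&(4,0)&(3,1)\\ \hline
(1,0)&-18&24&&&\\
(1,1)&-33&-6,\,-6&57&27&\\
(2,1)&&-28&24,\,24&16&68\\
(4,0)&&-36&12&12&60\\ \hline
(5,0)&&&-30&-2&32\\
(1,2)&&-48&-6&6&48\\ \hline
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{bourbaki}
N.~Bourbaki. {\em Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}.
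Hermann, Paris, 1968.

\bibitem{drinfeld}
V.~G. Drinfeld. Quasi-Hopf algebras.
{\em Leningrad Math. J.}, 1:1419--1457, 1990.

\bibitem{howe}
R.~Howe. Perspectives on invariant theory: Schur duality, multiplicity-free
actions and beyond. {\em Israel Math. Conf. Proc.}, 8:1--182, 1995.

\bibitem{jimbo}
M.~Jimbo. A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the
Yang--Baxter equation. {\em Lett. Math. Phys.}, 11:247--252, 1986.

\bibitem{kostant}
B.~Kostant. Eigenvalues of a Laplacian and commutative Lie subalgebras.
{\em Topology}, 3, suppl.~2:147--159, 1965.

\bibitem{lr}
R.~Leduc and A.~Ram. A ribbon Hopf algebra approach to the irreducible
representations of centralizer algebras. {\em Adv. Math.}, 125:1--94, 1997.

\bibitem{lz}
G.~I. Lehrer and R.~B. Zhang. Strongly multiplicity free modules for Lie
algebras and quantum groups. {\em J. Algebra}, 306:138--174, 2006.

\bibitem{mw}
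L.~Martirosyan and H.~Wenzl. Braid rigidity for path algebras.
arXiv:2001.11440.

\bibitem{mtl}
J.~J. Millson and V.~Toledano Laredo. Casimir operators and monodromy
representations of generalised braid groups.
{\em Transform. Groups}, 10:217--254, 2005.

\bibitem{morrison}
S.~Morrison. The braid group surjects onto $G_2$ tensor space.
{\em Pacific J. Math.}, 249:189--198, 2011.

\bibitem{okada}
S.~Okada. Applications of minor summation formulas to rectangular-shaped
representations of classical groups. {\em J. Algebra}, 205:337--367, 1998.

\bibitem{prv}
K.~R. Parthasarathy, R.~Ranga Rao, and V.~S. Varadarajan. Representations
of complex semi-simple Lie groups and Lie algebras.
{\em Ann. of Math. (2)}, 85:383--429, 1967.

\bibitem{rt}
A.~Ram and D.~E. Taylor. Explicit irreducible representations of the
Iwahori--Hecke algebra of type $F_4$.
{\em Manuscripta Math.}, 99:13--37, 1999.

\bibitem{stembridge}
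J.~R. Stembridge. Multiplicity-free products and restrictions of Weyl
characters. {\em Represent. Theory}, 7:404--439, 2003.

\bibitem{wy}
N.~Wallach and O.~Yacobi. A multiplicity formula for tensor products of
$SL_2$ modules and an explicit $Sp_{2n}$ to $Sp_{2n-2}\times Sp_2$
branching formula. {\em Contemp. Math.}, 490:151--155, 2009.

\bibitem{wen}
H.~Wenzl. On tensor categories of Lie type $E_N$, $N\ne9$.
{\em Adv. Math.}, 177:66--104, 2003.

\bibitem{wspin}
H.~Wenzl. On centralizer algebras for spin representations.
{\em Comm. Math. Phys.}, 314:243--263, 2012. arXiv:1107.4183.

\end{thebibliography}
\end{document}
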